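\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,amsfonts}
\usepackage{hyperref}
\newcommand{\al}{\alpha}
\newcommand{\te}{\theta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\sk}{\overline{\nabla}_\infty}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pd}{\mathrm{PD}(\al,\te)}
\newcommand{\X}{\mathbf{X}_{\al,\te}}
\newtheorem*{mainthm}{Main theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{note}[thm]{Remark}
\begin{document}

\title[A direct construction of diffusions in the Kingman simplex]
{A direct construction of the two-parameter diffusions in the Kingman simplex}
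\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
The purpose of this paper is to give a short proof of Petrov's theorem
\cite{Pe} on the two-parameter diffusions $\X(t)$. Their state space is the
Kingman simplex
\begin{equation*}
  \sk=\Bigl\{x=(x_1,x_2,\dots)\colon x_1\ge x_2\ge\dots\ge0,\
  \sum_{i\ge1}x_i\le1\Bigr\},
\end{equation*}
a metrizable compact set for coordinatewise convergence. We write $C(\sk)$ for
the space of real continuous functions with the supremum norm $\|\cdot\|$.

Put $q_0:=1$ and $q_k(x):=\sum_i x_i^{k+1}$ for $k\ge1$. The functions
$q_1,q_2,\dots$ freely generate a dense subalgebra $\Fc=\R[q_1,q_2,\dots]$ of
$C(\sk)$, see \S\ref{s1.1}. Throughout the paper $0\le\al<1$, $\te>-\al$, and
$A\colon\Fc\to\Fc$ is the operator
\begin{equation}\label{A}
\begin{split}
  A&=\sum_{k,l\ge1}(k+1)(l+1)(q_{k+l}-q_kq_l)
  \frac{\partial^2}{\partial q_k\partial q_l}\\
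  &\qquad+\sum_{k\ge1}(k+1)\bigl[(k-\al)q_{k-1}-(k+\te)q_k\bigr]
  \frac{\partial}{\partial q_k}.
\end{split}
\end{equation}
Set $\sigma_m:=m(m-1+\te)$, and let $d_m$ count the partitions of $m$ into
parts of size at least~$2$.

\begin{mainthm}[Petrov \cite{Pe}]
{\rm(1)} The operator $A$ admits a closure $\overline A$ in $C(\sk)$.

{\rm(2)} This closure generates a conservative Markov semigroup
$\{T(t)\}_{t\ge0}$. For any initial distribution, $\{T(t)\}$ is the transition
semigroup of a strong Markov process $\X(t)$ in $\sk$ whose sample paths are
continuous.

{\rm(3)} The process has exactly one invariant probability measure, the
Poisson--Dirichlet measure $\pd$, and it is reversible with respect to $\pd$.

{\rm(4)} The algebra $\Fc$ embeds into $L^2(\sk,\pd)$ and is the orthogonal
direct sum of the eigenspaces of $A$. The spectrum of the generator in $L^2$
consists of the simple eigenvalue $0$ and the eigenvalues $-\sigma_m$ of
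multiplicity $d_m$, $m=2,3,\dots$. The process is ergodic:
\begin{equation*}
  \lim_{t\to\infty}\Bigl\|T(t)f-\int f\,d\,\pd\Bigr\|=0
  \quad\text{for all }f\in C(\sk).
\end{equation*}
\end{mainthm}

The difficult point is that $A$ generates a \emph{positive} semigroup. Where
$\sum x_i=1$, the operator can be written as
\begin{equation}\label{Anat}
  \sum_{i,j\ge1}x_i(\delta_{ij}-x_j)\frac{\partial^2}{\partial x_i\partial x_j}
  -\sum_{i\ge1}(\te x_i+\al)\frac{\partial}{\partial x_i}.
\end{equation}
This expression looks unsuitable for a maximum principle. It is incorrect where
$\sum x_i<1$, and for $\al>0$ its first order part points out of the simplex
where $x_i=0$. In \cite{Pe} positivity is inherited from up/down Markov chains
on partitions, by the method of Borodin and Olshanski \cite{BO}. One has to
compute the action of these chains on factorial symmetric functions and then
pass to a scaling limit.

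We use no approximation. Instead we write $A$, at \emph{every} point of $\sk$,
in terms of derivatives along straight lines (Lemma \ref{formula}). At a point
of maximum the signs of these derivatives are given by one-variable calculus,
and the positive maximum principle follows at once (Proposition \ref{pmp}).
Reversibility comes from one integration by parts against a beta density, taken
along the same lines (Proposition \ref{ibp}). No partition structures or bases
of symmetric functions are needed. Apart from textbook theorems on Markov
processes, the only result we quote is the stick-breaking description of $\pd$.

The case $\al=0$ goes back to Ethier and Kurtz \cite{EK1}, and its spectrum was
found by Ethier \cite{Et}. For general $\al$ several approaches have appeared
since \cite{Pe}. F\'eray and Rivera-Lopez \cite{FRL} derive scaling limits of
up/down chains, including Petrov's, from a commutation relation. The process
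is also a limit of particle systems \cite{RW} and of Wright--Fisher diffusions
\cite{CDERS}, and it describes the ranked atoms of a measure-valued diffusion
\cite{FPRW}. Feng and Sun \cite{FS1} construct it from its Dirichlet form, a
method which by itself leaves out an exceptional set of starting points. To our
knowledge, the maximum principle for $A$ has not been verified directly before.

Several of our steps are borrowed. The moment coordinates, the triangularity of
$A$, and the use of triangularity for the range condition, the spectrum and
ergodicity are as in \cite{EK1,Et,BO,Pe}. Testing a generator by first and
second order conditions at a maximum is a classical idea; for polynomial
diffusions on spaces of measures see \cite{CLS}. Fourth powers are a standard
test for continuity of paths. The identity in Proposition \ref{ibp} is the
starting point of \cite{FS1}; in the Dirichlet form approach such identities
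are obtained from Pitman's sampling formula, see also \cite{FS2}. Our proof of
it uses a size-biased pick, in the spirit of the Mecke-type equation for the
Dirichlet process \cite{La}. The convergence of the up/down chains is a further
result of \cite{Pe}. It is not part of the Main theorem, and we do not treat it.

In \S\ref{s1} we recall the moment coordinates and diagonalize $A$.
In \S\ref{s2} we prove the maximum principle.
In \S\ref{s3} we construct the process, which gives (1) and (2).
In \S\ref{s4} we turn to the Poisson--Dirichlet measure and obtain (3) and (4).

\section{The pre-generator in moment coordinates}\label{s1}
\subsection{Moment coordinates}\label{s1.1}
For $x\in\sk$ put $\ga(x):=1-\sum_i x_i$ and
$\nu_x:=\sum_i x_i\delta_{x_i}+\ga(x)\delta_0$. This is a probability measure
on $[0,1]$, and with the convention $0^0=1$ we have
\begin{equation}\label{mom}
  q_k(x)=\int u^k\,\nu_x(du)=\sum_{i\ge1}x_i^{k+1}+\ga(x)\,0^k,\qquad k\ge0.
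\end{equation}
Each $q_k$ is continuous, since $x_i\le1/i$. The moments determine $\nu_x$, and
$\nu_x$ determines $x$, because $u>0$ occurs $\nu_x(\{u\})/u$ times among the
coordinates. Hence $x\mapsto(q_1(x),q_2(x),\dots)$ is a homeomorphism of the
compact set $\sk$ onto its image, and $\Fc$ is dense in $C(\sk)$ by the
Stone--Weierstrass theorem. Finally, the Jacobian
$\det\bigl[(k+1)x_i^k\bigr]_{k,i=1}^n$ is nonzero for $x_1>\dots>x_n>0$, so
$q_1,q_2,\dots$ are algebraically independent.

For $f\in\Fc$ we abbreviate $f_k:=\partial f/\partial q_k$ and
$f_{kl}:=\partial^2f/\partial q_k\partial q_l$. By \eqref{A},
\begin{equation}\label{Gamma}
\begin{gathered}
  A(fg)=fAg+gAf+2\Gamma(f,g),\\
  \text{where}\quad
  \Gamma(f,g):=\sum_{k,l\ge1}(k+1)(l+1)(q_{k+l}-q_kq_l)f_kg_l .
\end{gathered}
\end{equation}

\subsection{Eigenspaces}\label{s1.2}
\begin{lemma}\label{eig}
There is a decomposition $\Fc=\Hc_0\oplus\Hc_2\oplus\Hc_3\oplus\cdots$ in which
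$\Hc_0$ consists of the constants, $\dim\Hc_m=d_m$, and $A$ acts on $\Hc_m$ as
the scalar $-\sigma_m$. Moreover, $0=\sigma_0<\sigma_2<\sigma_3<\cdots$.
\end{lemma}
\begin{proof}
The inequalities hold because $\te>-1$. Give $q_k$, $k\ge1$, the degree $k+1$.
There are $d_m$ monomials of degree $m$. Let $\Fc^m$ be the span of the
monomials of degree at most $m$; thus $\Fc^1$ consists of the constants. The
terms of \eqref{A} containing $q_{k+l}$ or $q_{k-1}$ lower the degree. Take a
monomial whose factors have degrees $n_1,\dots,n_r$ with sum $m$. The other
terms of \eqref{A} multiply it by
\begin{equation*}
  -\sum_{a\ne b}n_an_b-\sum_a n_a(n_a-1+\te)=-\sigma_m .
\end{equation*}
So $A$ is triangular in the basis of monomials, and
$(A+\sigma_m)\Fc^m\subset\Fc^{m-1}$. Therefore
$A(A+\sigma_2)\cdots(A+\sigma_m)$ annihilates $\Fc^m$. This polynomial in $A$
has simple roots, so $A$ is diagonalizable on each $\Fc^m$. The multiplicities
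are read off from the diagonal of the triangular matrix.
\end{proof}

\section{The pre-generator in natural coordinates}\label{s2}
\subsection{Derivatives along lines}\label{s2.1}
Let $\ell^1$ be the space of real summable sequences $y=(y_0,y_1,y_2,\dots)$,
with coordinate vectors $e_0,e_1,\dots$. We place $\sk$ in $\ell^1$ by setting
$x_0:=0$, so that $e_0$ is a spare direction. The formula
$q_k(y)=\sum_{j\ge0}y_j^{k+1}$, $k\ge1$, extends every $f\in\Fc$ to $\ell^1$.
The extension is unchanged if we reorder the coordinates, or insert or delete
zeros. Hence on the convex set
\begin{equation*}
  S:=\Bigl\{y\in\ell^1\colon y_j\ge0\text{ for all }j,\ \sum_j y_j\le1\Bigr\}
\end{equation*}
it takes the same values as on $\sk$.

Fix $x\in\sk$ and write $\ga=\ga(x)$. For $v\in\ell^1$ the function
$\ep\mapsto f(x+\ep v)$ is a polynomial. Denote its first and second
derivatives at $\ep=0$ by $f'[v]$ and $f''[v]$. With all functions evaluated
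at $x$, the chain rule gives
\begin{gather}
  f'[v]=\sum_k f_k\,q_k'[v],\qquad
  f''[v]=\sum_k f_k\,q_k''[v]+\sum_{k,l}f_{kl}\,q_k'[v]\,q_l'[v],
  \label{chain}\\
  q_k'[v]=(k+1)\sum_{j\ge0}x_j^kv_j,\qquad
  q_k''[v]=k(k+1)\sum_{j\ge0}x_j^{k-1}v_j^2.\label{qder}
\end{gather}
In particular, $f'[v]$ is linear in $v$, and since $k\ge1$ in these formulas,
\begin{equation}\label{zero}
  f'[e_i]=0\quad\text{whenever }x_i=0.
\end{equation}

\begin{lemma}\label{formula}
For all $f\in\Fc$ and $x\in\sk$,
\begin{equation}\label{key}
\begin{split}
  Af(x)&=\sum_{i\ge1}x_i\,f''[e_i-x]
  +\ga\,\bigl(f''[x]+(1-\al)f''[e_0]\bigr)\\
  &\qquad-\Bigl(\te f'[x]+\al\sum_{i\ge1}f'[e_i]\Bigr).
\end{split}
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{qder},
\begin{align*}
  q_k'[e_i]&=(k+1)x_i^k, & q_k''[e_i-x]&=k(k+1)(x_i^{k-1}-2x_i^k+q_k),\\
  q_k'[x]&=(k+1)q_k, & q_k''[x]&=k(k+1)q_k,\\
  q_k'[e_0]&=0, & q_k''[e_0]&=k(k+1)\,0^{k-1}.
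\end{align*}
Thus the series in \eqref{key} converge absolutely. Substitute \eqref{chain}
into the right-hand side of \eqref{key} and use $\sum x_i+\ga=1$. The
coefficient of $f_{kl}$ is $(k+1)(l+1)$ times
\begin{equation*}
  \sum_{i\ge1}x_i(x_i^k-q_k)(x_i^l-q_l)+\ga\,q_kq_l=q_{k+l}-q_kq_l .
\end{equation*}
The coefficient of $f_k$ is $k+1$ times
\begin{equation*}
  k\Bigl(\sum_{i\ge1}x_i^k-q_k\Bigr)+(1-\al)k\,\ga\,0^{k-1}
  -\te q_k-\al\sum_{i\ge1}x_i^k .
\end{equation*}
Since $(1-\al)k\,0^{k-1}=(k-\al)\,0^{k-1}$, this equals
$(k-\al)q_{k-1}-(k+\te)q_k$ by \eqref{mom}. These are the coefficients
in \eqref{A}.
\end{proof}

When $\ga=0$, expanding $f''[e_i-x]$ turns \eqref{key} into \eqref{Anat}.

\subsection{The maximum principle}\label{s2.2}
\begin{prop}\label{pmp}
If $f\in\Fc$ attains its maximum over $\sk$ at $x$, then $Af(x)\le0$.
\end{prop}
\begin{proof}
The point $x$ also maximizes $f$ over $S$. Call $v$ \emph{admissible} if
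$x+\ep v\in S$ for all small $\ep>0$. For such $v$ we have $f'[v]\le0$, and if
$f'[v]=0$, then $f''[v]\le0$. In particular, if both $v$ and $-v$ are
admissible, then $f'[v]=0$ and $f''[v]\le0$. We examine the three terms
of \eqref{key} in turn.

{\bf1.} Let $x_i>0$. For small $\ep$ of either sign, the point
$(1-\ep)x+\ep e_i$ has nonnegative coordinates with sum $1-(1-\ep)\ga\le1$.
So $\pm(e_i-x)$ are admissible, whence
\begin{equation*}
  f''[e_i-x]\le0,\qquad f'[e_i]=f'[x].
\end{equation*}
Thus the first term is nonpositive.

{\bf2.} If $\ga>0$, then $\pm x$ and $e_0$ are admissible, and $f'[e_0]=0$ by
\eqref{zero}. Hence $f''[x]\le0$ and $f''[e_0]\le0$. As $\al<1$, the second
term is nonpositive.

{\bf3.} The direction $-x$ is always admissible, so $c:=f'[x]\ge0$. By {\bf1}
and \eqref{zero}, each $f'[e_i]$ equals $c$ or $0$. Moreover, $f'[e_1]=c$,
because either $x_1>0$, or $x=0$ and both sides vanish. Since $\al\ge0$,
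\begin{equation*}
  \te f'[x]+\al\sum_{i\ge1}f'[e_i]\ge(\te+\al)c\ge0 .
\end{equation*}
So the third term is nonpositive as well.
\end{proof}

\begin{note}
The proof shows why the two defects of \eqref{Anat} are harmless. The outward
drift at a zero coordinate is invisible to functions from $\Fc$, by
\eqref{zero}. The missing mass $\ga$ contributes only second derivatives, and
these have the right sign.
\end{note}

\section{The process in the simplex}\label{s3}
\subsection{Construction of the process}\label{s3.1}
We use the Hille--Yosida theorem in the following form
\cite[Chapter 4, Theorems 2.2 and 2.7]{EK2}.

\begin{thm}\label{HY}
Let $K$ be a compact metric space and $L$ a densely defined linear operator in
$C(K)$ with $L1=0$. Assume that $Lf(x)\le0$ whenever $f$ is in the domain and
attains its maximum at $x$, and that $1-L$ has dense range. Then $L$ is
closable, and its closure generates a conservative Markov semigroup, that is, a
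strongly continuous semigroup of positive contractions fixing $1$. For any
initial distribution there is a strong Markov process with this transition
semigroup and with c\`adl\`ag paths.
\end{thm}

The domain $\Fc$ of $A$ is dense, $A1=0$, and the maximum principle is
Proposition~\ref{pmp}. By Lemma \ref{eig}, $(1-A)\Fc=\Fc$. So Theorem \ref{HY}
provides the closure $\overline A$, the semigroup $\{T(t)\}$, and a strong
Markov process $\X(t)$ with c\`adl\`ag paths. Since $\Hc_m$ consists of
eigenvectors of the generator,
\begin{equation}\label{Th}
  T(t)h=e^{-\sigma_mt}h,\qquad h\in\Hc_m .
\end{equation}

\subsection{Continuity of sample paths}\label{s3.2}
The next statement completes the proof of (1) and (2).

\begin{prop}\label{cont}
For any initial distribution, almost all paths of $\X(t)$ are continuous.
\end{prop}
\begin{proof}
Fix $f\in\Fc$, and for $a\in\R$ put $g_a:=(f-a)^4\in\Fc$. By \eqref{A},
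\begin{equation*}
  Ag_a=4(f-a)^3Af+12(f-a)^2\,\Gamma(f,f).
\end{equation*}
So $g_a(x)=Ag_a(x)=0$ when $a=f(x)$. For this value of $a$, Taylor's formula
for the semigroup gives
\begin{equation*}
  T(t)g_a(x)=\int_0^t(t-s)\,T(s)A^2g_a(x)\,ds\le Ct^2,\qquad
  C:=\sup_{|b|\le\|f\|}\|A^2g_b\|.
\end{equation*}
Here $C<\infty$, because $A^2g_b$ is a polynomial in $b$ with coefficients in
$\Fc$. By the Markov property, the process $Z_t:=f(\X(t))$ satisfies
$\E(Z_{s+t}-Z_s)^4\le Ct^2$ for all $s,t\ge0$. By Kolmogorov's criterion it has
a continuous modification. Being right-continuous, $Z$ is indistinguishable
from that modification. Now take $f=q_1,q_2,\dots$ and recall that these
functions embed $\sk$ homeomorphically into $[0,1]^\infty$.
\end{proof}

\section{The Poisson--Dirichlet measure}\label{s4}
\subsection{Stick-breaking}\label{s4.1}
Let $V_1,V_2,\dots$ be independent, where $V_n$ has density proportional to
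$v^{-\al}(1-v)^{\te+n\al-1}$ on $(0,1)$. Put
\begin{equation*}
  W_n:=V_n\prod_{j<n}(1-V_j),\qquad W:=(W_1,W_2,\dots).
\end{equation*}
Let $W^{\downarrow}\in\sk$ be the decreasing rearrangement of $W$. Its law is
the measure $P:=\pd$; this is also the boundary measure of the Ewens--Pitman
partition structure, which is the description used in \cite{Pe}. It is
classical that $\sum W_n=1$ almost surely and that $W$ lists the coordinates of
$W^\downarrow$ in size-biased order. For these facts see
\cite[Theorem 3.2 and Definition 3.3]{Pi} and
\cite[Definition 1 and Proposition 2]{PY}. We need size-biasing only for the
first coordinate: given $W^\downarrow=x$, the variable $V_1=W_1$ has the law
$\sum x_i\delta_{x_i}=\nu_x$. In other words, for bounded measurable $G$,
\begin{equation}\label{sb}
  \iint G(u,x)\,\nu_x(du)\,P(dx)=\E\,G(V_1,W^\downarrow).
\end{equation}
Note also that $f(W^\downarrow)=f(W)$ for $f\in\Fc$.

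\begin{lemma}\label{inj}
If $f\in\Fc$ vanishes $P$-almost everywhere, then $f=0$.
\end{lemma}
\begin{proof}
Fix $N$. For given $V_{N+1},V_{N+2},\dots$, the value $f(W)$ is a polynomial in
$V_1,\dots,V_N$. These $N$ variables have a joint density and are independent
of the others, so almost surely this is the zero polynomial. Setting $V_N=1$,
we find that $f(w_1,\dots,w_N,0,\dots)=0$ for all positive $w_1,\dots,w_N$ with
sum $1$.

Now take $x\in\sk$. Keep $x_1,\dots,x_n$ and divide the mass
$1-x_1-\dots-x_n$ into $n$ equal parts. Then $f$ vanishes at the resulting
sequence $x^{(n)}$. The new parts contribute at most $n^{-k}$ to $q_k$, so
$q_k(x^{(n)})\to q_k(x)$ for all $k\ge1$. Hence $f(x)=0$.
\end{proof}

\subsection{Integration by parts}\label{s4.2}
\begin{prop}\label{ibp}
For all $f,g\in\Fc$,
\begin{equation*}
  \int fAg\,dP=-\int\Gamma(f,g)\,dP=\int gAf\,dP .
\end{equation*}
\end{prop}
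\begin{proof}
As $\Gamma$ is symmetric, we need only show that
$B(f,g):=\int\bigl(fAg+\Gamma(f,g)\bigr)dP$ vanishes. Clearly $B(f,1)=0$. By
\eqref{Gamma} and the Leibniz rule for $\Gamma$,
\begin{equation*}
  B(f,gh)=B(fg,h)+B(fh,g).
\end{equation*}
So it suffices to prove that $B(f,q_k)=0$ for all $f\in\Fc$ and $k\ge1$.

Put $D_uf:=\sum_{j\ge1}(j+1)(u^j-q_j)f_j$. By \eqref{mom}, at any point $x$ we
have
\begin{equation*}
  fAq_k+\Gamma(f,q_k)=(k+1)\int
  \Bigl[\bigl((k-\al)u^{k-1}-(k+\te)u^k\bigr)f+u^kD_uf\Bigr]\nu_x(du).
\end{equation*}
By \eqref{sb}, $B(f,q_k)/(k+1)$ is therefore the expectation of the expression
in square brackets, evaluated at $u=V_1$ and at the point $W$.

Write $W=(V_1,(1-V_1)Y)$. The sequence $Y$ is a function of $V_2,V_3,\dots$, so
it is independent of $V_1$. Condition on $Y=y$, and set $w(u):=(u,(1-u)y)$ and
$\varphi(u):=f(w(u))$. From $q_j(w(u))=u^{j+1}+(1-u)^{j+1}q_j(y)$ we get
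\begin{equation*}
  (1-u)\frac{d}{du}\,q_j(w(u))=(j+1)\bigl(u^j-q_j(w(u))\bigr).
\end{equation*}
Thus $\varphi$ is a polynomial and $(D_uf)(w(u))=(1-u)\varphi'(u)$. Up to a
normalizing constant, the conditional expectation equals
\begin{multline*}
  \int_0^1\Bigl[\bigl((k-\al)u^{k-1}-(k+\te)u^k\bigr)\varphi(u)
  +u^k(1-u)\varphi'(u)\Bigr]u^{-\al}(1-u)^{\te+\al-1}\,du\\
  =\int_0^1\frac{d}{du}\Bigl[u^{k-\al}(1-u)^{\te+\al}\varphi(u)\Bigr]du .
\end{multline*}
This is zero, because $k-\al>0$ and $\te+\al>0$.
\end{proof}

\subsection{Properties of the process}\label{s4.3}
It remains to deduce (3) and (4). The operator $A$ is symmetric by Proposition
\ref{ibp}, and the numbers $\sigma_0,\sigma_2,\sigma_3,\dots$ are distinct.
Hence the spaces $\Hc_m$ are mutually orthogonal in $L^2(\sk,P)$.

\smallskip
{\bf Invariance and reversibility.}
By orthogonality and \eqref{Th},
\begin{equation*}
  \int f\,T(t)g\,dP=\int g\,T(t)f\,dP
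\end{equation*}
for $f,g\in\Fc$, and so, by density, for $f,g\in C(\sk)$. This is the
reversibility of the process with respect to $P$. Taking $g=1$ shows that $P$
is invariant.

\smallskip
{\bf Spectrum.}
By Lemma \ref{inj}, $\Fc$ embeds into $L^2(\sk,P)$, so $\Hc_m$ has dimension
$d_m$ there too. The image of $\Fc$ is dense, since $\Fc$ is dense in $C(\sk)$.
Thus $L^2(\sk,P)$ is the Hilbert direct sum of the spaces $\Hc_m$. By
\eqref{Th}, $\{T(t)\}$ extends to a semigroup of self-adjoint contractions of
this space, whose generator acts on $\Hc_m$ as $-\sigma_m$. As
$\sigma_m\to\infty$, its spectrum consists exactly of the eigenvalues listed in
(4), with the stated multiplicities. The spectral gap is $\sigma_2=2(1+\te)$.

\smallskip
{\bf Ergodicity.}
Write $f\in\Fc$ as a finite sum $h_0+h_2+h_3+\cdots$ with $h_m\in\Hc_m$. By
orthogonality, the constant $h_0$ is $\int f\,dP$. By \eqref{Th},
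\begin{equation*}
  \Bigl\|T(t)f-\int f\,dP\Bigr\|\le e^{-\sigma_2t}\sum_{m\ge2}\|h_m\|
  \longrightarrow0,\qquad t\to\infty .
\end{equation*}
Since $\Fc$ is dense and each $T(t)$ is a contraction, the left-hand side tends
to zero for every $f\in C(\sk)$.

\smallskip
{\bf Uniqueness of the invariant measure.}
Let $\mu$ be an invariant probability measure and $f\in C(\sk)$. By ergodicity,
$\int f\,d\mu=\int T(t)f\,d\mu\to\int f\,dP$ as $t\to\infty$. Hence $\mu=P$.

\smallskip
The Main theorem is proved.

\end{document}
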